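\documentclass{amsart}
\usepackage{amssymb}

\title[Local rough paths]
{Local rough paths over fractional Brownian motion
--- the threshold $H=1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{eg}[thm]{Examples}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}

\begin{document}

\begin{abstract}
We prove that planar fractional Brownian motion with Hurst index
$H\leqslant 1/4$ has no local lift to an $\alpha$-H\"older rough path
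with $\alpha>2H/3$. Local means that the area over an interval is a
measurable function of the path near that interval. No moment bound,
stationarity or scaling is assumed. If the area may depend only on the
increments, we show that Chen's relation alone is contradictory, and that
no counterterms of this kind make the approximate areas tight.
For $1/4<H<1/2$ we characterize the area of Coutin and Qian as the only
measurable fixed point of dyadic subdivision.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
Let $0<H<1/2$ and let $Z=(X,Y)$ be a pair of independent fractional
Brownian motions with Hurst index $H$. Write $X_{s,t}=X_t-X_s$.
To solve differential equations driven by $Z$ in the sense of
Lyons \cite{L}, one must first give a meaning to the iterated integral
$\int_s^tX_{s,u}\,dY_u$. That is, one needs an {\sf area}: a family of
random variables $A_{s,t}$ satisfying Chen's relation
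\begin{equation}\label{chen}
A_{s,u}=A_{s,t}+A_{t,u}+X_{s,t}Y_{t,u}\qquad(s\leqslant t\leqslant u).
\end{equation}
In an $\alpha$-H\"older rough path it also satisfies
$|A_{s,t}|\leqslant K|t-s|^{2\alpha}$.

Coutin and Qian \cite{CQ} showed that the areas of the dyadic polygons
inscribed in $Z$ converge in $L^2$ exactly when $H>1/4$.
Rough paths over $Z$ nevertheless exist for every $H$, with $\alpha$
arbitrarily close to $H$. This follows from the extension theorem of
Lyons and Victoir \cite{LV}, and explicit lifts were given by Unterberger
\cite{U} and by Nualart and Tindel \cite{NT}. In these constructions
$A_{s,t}$ involves the path far outside $[s,t]$, which an integral over
$[s,t]$ should not do. We decide here whether this can be avoided.

Call an area {\sf local} if $A_{s,t}$ is a function of the values of $Z$
near $[s,t]$, and {\sf increment-local} if it is a function of the
increments of $Z$ near $[s,t]$ (Definition \ref{def-local}).
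The first class is much larger. It allows corrections by local times, and
it contains every limit in probability of approximations with shrinking
range, linear or not. Our main result is

\medskip
{\bf Theorem \ref{main}.}
{\it
Let $H\leqslant1/4$ and $\beta>4H/3$. Then $Z$ has no local
$\beta$-H\"older area. In particular it has no local lift to an
$\alpha$-H\"older rough path with $\alpha>2H/3$.
}
\medskip

\noindent
The bound on $H$ is sharp by \cite{CQ}. Some lower bound on $\beta$ is
needed, because there is a trivial local area for $\beta<H$. We do not
settle the range $H\leqslant\beta\leqslant4H/3$, which lies below the
natural exponent $2H$. For increments no regularity is needed at all:

\medskip
{\bf Theorem \ref{spread} and Corollary \ref{no-incr}.}
{\it
Let $H\leqslant1/4$. Let $W_n$ be a polygonal or mollified area of $Z$
over $[0,1]$ plus any finite sum of functions, each depending on the
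increments of $Z$ in an interval of length at most $\varepsilon_n$.
If the mesh and $\varepsilon_n$ tend to $0$, then for every $r>0$
$$
\sup_{m\in\R}\PP(|W_n-m|\leqslant r)\longrightarrow0 .
$$
Hence \eqref{chen} has no increment-local solution.
}
\medskip

\noindent
Subdivision of $[0,1]$ into two halves defines an affine operator $\phi$
on the measurable functions of $Z|_{[0,1]}$ (Definition \ref{def-frob}).
Its fixed points are the areas computed by one rule on all dyadic
intervals. The idea of singling out iterated integrals by such an
invariance belongs to $p$-adic integration, where Frobenius plays the
part of $\phi$ (Besser \cite{Be}, Vologodsky \cite{V}).

\medskip
{\bf Theorem \ref{fixed}.}
{\it
The operator $\phi$ has no fixed point if $H\leqslant1/4$.
If $1/4<H<1/2$ it has exactly one, the Coutin--Qian area.
}
\medskip

The closest earlier work known to us is the preprint \cite{CF} of Chevyrev
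and Ferrucci. We quote it from memory, and no proof below depends on it.
It classifies the increment-local lifts of $Z$ that are
{\it square-integrable}, and shows that there are none for
$H\leqslant1/4$. Corollary \ref{no-incr} and Proposition \ref{rigid} remove
the integrability hypothesis for areas, and Theorem \ref{main} treats the
wider notion of locality. Hairer \cite{H} showed that for $H\leqslant1/4$
the mollified areas, multiplied by a vanishing factor, converge in law to
a Brownian motion independent of $Z$. Theorem \ref{spread} shows that this
divergence cannot be removed by subtracting increment-local terms.

Without moments there is no Wiener chaos expansion to work with.
Instead we resample finitely many Gaussian coordinates of $Z$, which
preserves the law of every functional. For Theorem \ref{spread} we use the
decoupling inequality of Costello, Tao and Vu \cite{CTV}. For Theorem
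\ref{main} we move one point of the path around a small square. Since the
form $x\,dy$ is not closed, the area must react to resampling at some
scale, and for $H\leqslant1/4$ these reactions are too large for a
measurable function.

Definitions and Gaussian lemmas are collected in \S\ref{prelim}.
Theorem \ref{main} is proved in \S\ref{path-side} and Theorem \ref{spread}
in \S\ref{incr-side}. In \S\ref{above} we turn to $H>1/4$.

\section{Preliminaries}\label{prelim}
Throughout the paper $0<H<1/2$. The process $Z=(X,Y)$ is indexed by $\R$
and is a random element of the Polish space $\Omega$ of continuous maps
$\R\to\R^2$ vanishing at $0$. Random variables are Borel functions of $Z$
unless other randomness is introduced.

\subsection{Rough path setting}\label{rough}
Only one entry of the second level of a rough path will be used.

\begin{defn}\label{def-local}
An {\sf area} is a family of real random variables $A_{s,t}$
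($0\leqslant s\leqslant t\leqslant1$) for which each instance of
\eqref{chen} holds almost surely. It is
\begin{enumerate}
\item {\sf local} if, for all $s,t$ and all $\varepsilon>0$, $A_{s,t}$ is
a.s.\ equal to a Borel function of
$(Z_u)_{s-\varepsilon\leqslant u\leqslant t+\varepsilon}$;
\item {\sf increment-local} if the same holds with $Z_u-Z_s$ in place of
$Z_u$;
\item {\sf $\beta$-H\"older} if there is a finite random variable $K$ such
that $|A_{s,t}|\leqslant K|t-s|^\beta$ a.s.\ for all $s,t$.
\end{enumerate}
\end{defn}

Relation \eqref{chen} says that
\begin{equation}\label{additive}
I_{s,t}=A_{s,t}+X_sY_{s,t}
\end{equation}
is additive: $I_{s,u}=I_{s,t}+I_{t,u}$. If $A$ is local, so is $I$.
Note that $I_{0,1}=A_{0,1}$.

\begin{eg}\label{examples}
\begin{enumerate}
\item For $H>1/4$ the Coutin--Qian area $A^{\mathrm{CQ}}$, the limit of the
areas of the dyadic polygons, is increment-local and $\beta$-H\"older for
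all $\beta<2H$ \cite{CQ,FV}. Adding $\int_s^tf(Z_u)\,du$ with $f$ bounded
gives local areas of the same regularity.
\item For any $H$, the choice $I=0$ gives the local area
$A_{s,t}=-X_sY_{s,t}$. It is $\beta$-H\"older for all $\beta<H$.
\end{enumerate}
\end{eg}

\subsection{Gaussian setting}\label{gauss}
We recall the Cameron--Martin space of $X$ and prove four lemmas.

\begin{nota}\label{CM}
Let $\cH$ be the Cameron--Martin space of $X$, so that $\cH^2$ is that
of $Z$. Let $\cE$ be the space of Lipschitz functions $h$ on $\R$ such that
$h(0)=0$ and $h'$ has compact support. By the spectral representation of
$X$, the space $\cE$ is dense in $\cH$ and
\begin{equation}\label{norm}
\|h\|^2=c_H\int_\R|\widehat{h'}(\theta)|^2\,|\theta|^{2H-1}\,d\theta
\qquad(h\in\cE)
\end{equation}
with a constant $c_H>0$. We put $B(h,g)=\int_0^1hg'\,du$ for $h,g\in\cE$.
For an interval $Q=[s_Q,s_Q+|Q|]\subset[0,1]$ and $\psi\in C_c^\infty(0,1)$
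we put
$$
\psi_Q(u)=|Q|^H\,\psi\bigl((u-s_Q)/|Q|\bigr).
$$
\end{nota}

The following facts hold for every centred Gaussian measure on a separable
Fr\'echet space (see \cite{Bo}, Chapter 2).
\begin{enumerate}
\item[(G1)] If $e_1,\dots,e_N$ are orthonormal in $\cH$, then
$X=X^\perp+\sum\gamma_ie_i$, where $\gamma$ is a standard Gaussian vector
independent of $X^\perp$.
\item[(G2)] For $h\in\cH^2$ the laws of $Z+h$ and $Z$ are equivalent.
For a Borel function $F$, the map $h\mapsto F(Z+h)$ is continuous in
probability.
\item[(G3)] If $F(Z+h)=F(Z)$ a.s.\ for each $h\in\cH^2$, then $F(Z)$ is
a.s.\ constant.
\item[(G4)] For each continuous linear form $\ell$ on $\cH^2$ there is a
centred Gaussian variable $\hat\ell(Z)$ of variance $\|\ell\|^2$ with
$\hat\ell(Z+h)=\hat\ell(Z)+\ell(h)$ a.s.
\end{enumerate}
If $\xi$ is a standard Gaussian vector, $y$ is deterministic and
$f\geqslant0$, the Cauchy--Schwarz inequality gives
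\begin{equation}\label{shift}
\E f(\xi+y)\leqslant e^{|y|^2/2}\bigl(\E f(\xi)^2\bigr)^{1/2}.
\end{equation}

\begin{lem}\label{bessel}
Let $\Psi\subset C_c^\infty(0,1)$ be finite. There is
$\lambda=\lambda(H,\Psi)>0$ with the following property. For
$0\leqslant j\leqslant J$ let $\cQ_j$ be a family of non-overlapping
subintervals of $[0,1]$ of common length $l_j$, where
$l_{j+1}\leqslant l_j/2$. Then for all real $c_{Q,\psi}$
$$
\Bigl\|\lambda\sum_{j}\sum_{Q\in\cQ_j}\sum_{\psi\in\Psi}
c_{Q,\psi}\,\psi_Q\Bigr\|^2\leqslant\sum_{Q,\psi}c_{Q,\psi}^2 .
$$
\end{lem}

\begin{proof}
Put $\sigma=H+\frac12<1$ and
$|f|_\tau^2=\int|\theta|^{2\tau}|\hat f(\theta)|^2d\theta$.
Let $f_j=\sum_{Q\in\cQ_j,\psi}c_{Q,\psi}\psi_Q$ and let $c_j$ be the
Euclidean norm of its coefficients. The intervals do not overlap, so
$|f_j|_0\leqslant Cl_j^{\sigma}c_j$ and
$|f_j|_2\leqslant Cl_j^{\sigma-2}c_j$. H\"older's inequality gives
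$|f_j|_{2\sigma}\leqslant Cl_j^{-\sigma}c_j$. By \eqref{norm}, for
$i\leqslant j$,
$$
|\langle f_i,f_j\rangle|\leqslant c_H|f_i|_{2\sigma}|f_j|_0
\leqslant C'2^{-\sigma(j-i)}c_ic_j .
$$
Summing over $i$ and $j$ proves the lemma.
\end{proof}

\begin{lem}\label{split}
Let $h_1,\dots,h_N\in\cH$ satisfy $\|\sum c_ih_i\|\leqslant|c|$ for all
$c\in\R^N$. Then $X$ has the law of $X^0+\sum\xi_ih_i$, where $\xi$ is a
standard Gaussian vector and $X^0$ is a continuous process independent
of $\xi$.
\end{lem}

\begin{proof}
Apply (G1) to an orthonormal basis of the span of the $h_i$. In this basis
$c\mapsto\sum c_ih_i$ is a matrix $T$ of norm at most $1$. So $\gamma$ has
the law of $T\xi+(1-TT^*)^{1/2}\xi^0$ with independent standard Gaussian
vectors $\xi,\xi^0$. Add the second term to $X^\perp$.
\end{proof}

The next lemma replaces two directions by nearby ones that never move at
the same time.

\begin{lem}\label{separate}
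Put $S_m^+=\bigcup_{k\in\mathbf Z}[\frac km,\frac km+\frac1{4m}]$ and
$S_m^-=S_m^++\frac1{2m}$. For $h\in\cE$ let $h_m^\pm\in\cE$ have derivative
$4\cdot\mathbf 1_{S_m^\pm}h'$. Then for $h,g\in\cE$, as $m\to\infty$,
$$
\|h_m^\pm-h\|\to0,\qquad B(h_m^+,g_m^-)\to B(h,g).
$$
\end{lem}

\begin{proof}
The functions $4\cdot\mathbf 1_{S_m^\pm}$ tend to $1$ weakly-$*$ in
$L^\infty$. So the Fourier transforms of $(h_m^\pm-h)'$ tend to $0$
pointwise, and they are bounded in $L^\infty$ and in $L^2$. The weight in
\eqref{norm} is locally integrable and tends to $0$ at infinity. This gives
the first claim. Moreover $h_m^+\to h$ uniformly on $[0,1]$, by
equicontinuity, while $(g_m^-)'\to g'$ weakly in $L^2$. This gives the
second.
\end{proof}

\begin{lem}\label{lusin}
Let $F$ be a Borel function on $\Omega$. Suppose that $Z_n$ and $Z_n'$ both
have the law of $Z$ and that $\sup_u|Z_n(u)-Z'_n(u)|\to0$ in probability.
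Then $F(Z_n)-F(Z'_n)\to0$ in probability.
\end{lem}

\begin{proof}
By Lusin's theorem $F$ is uniformly continuous on compact sets of measure
arbitrarily close to $1$.
\end{proof}

\section{Obstructions to locality}\label{results}
In this section $H\leqslant1/4$. We treat local areas in
\S\ref{path-side} and increment-local ones in \S\ref{incr-side}.
The two subsections are independent.

\subsection{Path side --- main results}\label{path-side}
We first set up a tree of intervals which carries the perturbations.

\begin{nota}\label{tree}
Put $\delta=2^{-1/H}\leqslant\frac1{16}$ and $p_i=\frac14+\frac{i-1}{16}$
for $1\leqslant i\leqslant8$. The {\sf $i$-th child} of an interval $Q$ is
$s_Q+|Q|\cdot[p_i,p_i+\delta]$. The eight children do not overlap and lie
in the middle half of $Q$.

Fix a smooth function $\chi$ equal to $0$ on $(-\infty,\frac1{10}]$ and to
$1$ on $[\frac15,\infty)$. Put
$$
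e(u)=\chi(u)\chi(1-u),\qquad
w^i(u)=\chi(u)-\chi\bigl((u-p_i)/\delta\bigr),\qquad
\Psi=\{e,w^1,\dots,w^8\}.
$$
These functions are supported in $[\frac1{10},\frac9{10}]$, and $e=1$ on
$[\frac15,\frac45]$. Let $\lambda$ be given by Lemma \ref{bessel}.
If $Q'$ is the $i$-th child of $Q$, then $|Q'|^H=\frac12|Q|^H$, and
therefore
\begin{align}
\tfrac12e_Q&=e_{Q'}+\tfrac12w^i_Q
&&\text{on }(-\infty,\ s_{Q'}+\tfrac45|Q'|],\label{refine}\\
w^i_Q&=0
&&\text{on }[s_{Q'}+\tfrac15|Q'|,\ \infty).\label{interior}
\end{align}
\end{nota}

\begin{thm}\label{main}
Let $H\leqslant1/4$ and $\beta>4H/3$. Then $Z$ has no local
$\beta$-H\"older area. In particular it has no local lift to an
$\alpha$-H\"older rough path with $\alpha>2H/3$.
\end{thm}

\begin{proof}
Suppose that $A$ is such an area.

\smallskip
{\it Step 1: parameters.}
We have $\frac12(\beta/H-1)>\frac16\geqslant\frac23H>2H-\beta$. So we can
fix $0<\kappa\leqslant\frac14$ with
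\begin{equation}\label{kappa}
\frac{1-\kappa}{2+4\kappa}\Bigl(\frac\beta H-1\Bigr)>2H-\beta .
\end{equation}
Put $\mu=2^{2+4\kappa}\leqslant8$ and fix $0<\eta<1$ with
$e^{\eta^2/2}\leqslant2^\kappa$. For a large integer $n$, let $J$ be the
largest integer with $\mu^J\leqslant n^{1-\kappa}$, and put
$\rho=\lambda n^{-H}$. All limits are taken as $n\to\infty$.

The {\sf roots} are the $n$ intervals $[\frac kn,\frac{k+1}n]$ in $[0,1]$.
They form generation $0$. The {\sf nodes} are the roots and their
descendants up to generation $J$, and the {\sf leaves} are the nodes of
generation $J$. A node $Q$ of generation $j$ has
$\lambda|Q|^H=2^{-j}\rho$. Let $l=n^{-1}2^{-J/H}$ be the length of a leaf
and put $\varepsilon=l/100$.

Let $\pi$ consist of the endpoints of the nodes and the midpoints of the
leaves. For consecutive $s<t$ in $\pi$, choose a Borel version of $I_{s,t}$
on $\Omega$ that depends only on the path in
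$[s-\varepsilon,t+\varepsilon]$. Define $I_{s,t}$ for all $s<t$ in $\pi$ by
summation, and $A_{s,t}$ by \eqref{additive}. These versions agree a.s.\
with the given ones, and additivity and locality now hold for {\it every}
path. We write $I_Q=I_{s,t}$ for a node $Q=[s,t]$.

By Lemmas \ref{bessel} and \ref{split}, applied to $X$ and to $Y$, we may
realize $Z$ as
\begin{equation}\label{decomp}
Z=Z^0+\lambda\sum_{Q}\sum_{\psi\in\Psi}\xi_{Q,\psi}\,\psi_Q .
\end{equation}
Here $Q$ runs over the nodes, and the $\xi_{Q,\psi}\in\R^2$ are standard
Gaussian, independent of each other and of $Z^0$. Put
$\xi_Q=(\xi_{Q,\psi})_\psi$ and let $\xi'$ be an independent copy of $\xi$.

Let $D_Q=D_Q(\xi,\xi')$ be the change of $I_{0,1}$ when $\xi_Q$ is replaced
by $\xi'_Q$. Each $\psi_Q$ vanishes within distance $\varepsilon$ of the
complement of $Q$. Hence $D_Q$ is also the change of $I_Q$. For the same
reason $I_Q$ involves only those $\xi_{Q'}$ with $Q'\subset Q$ or
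$Q'\supset Q$.

Call a leaf with left endpoint $s$ and midpoint $t$ {\sf good} if
\begin{equation}\label{good}
|A_{s,t}|\leqslant\tfrac1{24}2^{-J}\rho^2\eta^2
\quad\text{and}\quad|X_{s,t}|\leqslant\tfrac1{24}\rho\eta,
\end{equation}
and {\sf bad} otherwise. By \eqref{kappa},
$$
\frac{l^\beta}{2^{-J}n^{-2H}}=n^{2H-\beta}\,2^{-J(\beta/H-1)}\to0 .
$$
Also $l^{\alpha}n^H\to0$ for $\alpha<H$ close to $H$, and $X$ is a.s.\
$\alpha$-H\"older on $[0,1]$. Therefore
\begin{equation}\label{allgood}
\PP(\text{all leaves are good})\to1 .
\end{equation}

\smallskip
{\it Step 2: every root has a sensitive generation.}
In this step we fix the value of $Z^0$, and expectations refer to
$(\xi,\xi')$. Put
$$
a_Q=\begin{cases}
\E\min(1,D_Q^2/\rho^4)&\text{if $Q$ is not a leaf},\\
\PP(Q\text{ is bad})&\text{if $Q$ is a leaf}.
\end{cases}
$$

\begin{lem}\label{holonomy}
There is $c>0$, depending only on $\kappa$ and $\eta$, with the following
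property. For every root there is $j\in\{0,\dots,J\}$ such that the mean of
$a_Q$ over its $8^j$ descendants of generation $j$ is at least $c\mu^{-j}$.
\end{lem}

\begin{proof}
Fix a branch $Q_0\supset Q_1\supset\dots\supset Q_J$ from the root to a
leaf. Let $s$ and $t$ be the left endpoint and the midpoint of $Q_J$. Then
$t$ lies in the middle half of every $Q_j$. We view $F=I_{0,t}$,
$G=I_{0,1}$, $X_t$ and $A_{s,t}$ as functions of $\xi$ through
\eqref{decomp}.

Let $v=(v_1,v_2)$ be one of $(\pm1,0)$, $(0,\pm1)$. Let $x_j$ be the vector
whose only non-zero component is $\eta v$, at the index $(Q_j,e)$. Adding
$x_j$ to $\xi$ moves $Z_t$ by $2^{-j}\rho\eta v$. For $j<J$ let $y_j$ be
the vector whose only non-zero component is $\frac12\eta v$, at the index
$(Q_j,w^i)$, where $Q_{j+1}$ is the $i$-th child of $Q_j$. Put
\begin{align*}
R_j(\xi)&=F(\xi+x_j)-F(\xi)-X_t(\xi)\,2^{-j}\rho\eta\,v_2,\\
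\nabla_j(\xi)&=G(\xi+y_j)-G(\xi).
\end{align*}

By \eqref{refine}, the paths given by $\xi+\frac12x_j$ and by
$\xi+x_{j+1}+y_j$ agree up to time $t+\varepsilon$, so $F$ takes the same
value at both. By \eqref{interior}, adding $y_j$ does not change $I_{t,1}$.
Hence
$$
F(\xi+\tfrac12x_j)=F(\xi+x_{j+1})+\nabla_j(\xi+x_{j+1}).
$$
We use this at $\xi$ and at $\xi+\frac12x_j$. The product $X_tv_2$ is the
same at these two points, because $v_1v_2=0$. We obtain
\begin{equation}\label{recursion}
R_j(\xi)=\sum_{b\in\{0,1/2\}}
\Bigl(R_{j+1}(\xi+bx_j)+\nabla_j(\xi+bx_j+x_{j+1})\Bigr).
\end{equation}

Adding $x_J$ changes neither $I_{0,s}$ nor $Z_s$. So \eqref{additive} gives
$$
R_J(\xi)=A_{s,t}(\xi+x_J)-A_{s,t}(\xi)-X_{s,t}(\xi)\,2^{-J}\rho\eta\,v_2 .
$$
If $Q_J$ is good at $\xi$ and at $\xi+x_J$, then by \eqref{good}
\begin{equation}\label{terminal}
|R_J(\xi)|\leqslant\tfrac182^{-J}\rho^2\eta^2 .
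\end{equation}

Now start from $\xi$ and add $x_0$ four times, with $v=(1,0)$, $(0,1)$,
$(-1,0)$, $(0,-1)$ in turn. We return to $\xi$, and $Z_t$ goes around a
square of side $\rho\eta$. In the sum of the four values of $R_0$ the terms
with $F$ cancel, so this sum equals $-\rho^2\eta^2$.
Expanding by \eqref{recursion}, we write $-\rho^2\eta^2$ as the sum of
$8\cdot2^j$ terms $\nabla_j(\xi+y)$ for each $j<J$ and $4\cdot2^J$ terms
$R_J(\xi+y)$. The vectors $y$ are deterministic. In a term of level $j<J$,
both $y$ and $y+y_j$ have squared norm at most $(j+4)\eta^2$. In a term of
level $J$, both $y$ and $y+x_J$ have squared norm at most $(J+4)\eta^2$.

Let $N$ be the number of the $8\cdot2^J$ points $\xi+y$, $\xi+y+x_J$ of
level $J$ at which $Q_J$ is bad. Then
\begin{equation}\label{pointwise}
\tfrac12\eta^2\leqslant N+\sum_{j<J}\sum_y
\min\bigl(1,|\nabla_j(\xi+y)|/\rho^2\bigr).
\end{equation}
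Indeed this is trivial if $N\geqslant1$ or if one of the minima equals $1$,
and otherwise it follows from \eqref{terminal}.

The points $\xi+y$ and $\xi+y+y_j$ become equal when their
$Q_j$-components are replaced by $\xi'_{Q_j}$. Hence
$$
|\nabla_j(\xi+y)|\leqslant|D_{Q_j}(\xi+y,\xi')|+|D_{Q_j}(\xi+y+y_j,\xi')| .
$$
Taking expectations in \eqref{pointwise} and using \eqref{shift}, we get
$$
\tfrac12\eta^2\leqslant16\sum_{j=0}^J2^je^{(j+4)\eta^2/2}a_{Q_j}^{1/2}
\leqslant32\sum_{j=0}^J2^{(1+\kappa)j}a_{Q_j}^{1/2}.
$$
Average this over the $8^J$ branches. If the mean of $a_Q$ were less than
$c\mu^{-j}$ in every generation $j$, Jensen's inequality would give
$\frac12\eta^2\leqslant32c^{1/2}\sum_{j\geqslant0}2^{-\kappa j}$.
This is false for small $c$.
\end{proof}

For a root $P$ let $j(P)$ be the least $j$ given by Lemma \ref{holonomy}.
It is a measurable function of $Z^0$. Call $P$ {\sf active} if $j(P)<J$.
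Given $Z^0$, an inactive root contains a bad leaf with probability at least
$c\mu^{-J}$, and these events are independent for different roots. So if at
least $n/2$ roots are inactive, the conditional probability that all leaves
are good is at most $\exp(-cn^\kappa/2)$. By \eqref{allgood},
\begin{equation}\label{active}
\PP(\text{at least $n/2$ roots are active})\to1 .
\end{equation}

Let $\cS$ be the set of all descendants of generation $j(P)$ of the active
roots $P$. It depends only on $Z^0$, and its members do not overlap. We
estimate $\Sigma=\sum_{Q\in\cS}D_Q^2$ in two ways.

\smallskip
{\it Step 3: $\Sigma\to0$ in probability.}
Let $Z'$ be obtained from \eqref{decomp} by replacing $\xi_Q$ by $\xi'_Q$
for all $Q\in\cS$. Since $\cS$ depends only on $Z^0$, the path $Z'$ has the
law of $Z$. We have $\sup|Z'-Z|\leqslant C\rho\max_Q|\xi_Q-\xi'_Q|$, and the
number of nodes is bounded by a power of $n$. So $\sup|Z'-Z|\to0$ in
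probability. Our version of $I_{0,1}$ agrees a.s.\ with the given variable
$A_{0,1}$, which does not depend on $n$. Hence Lemma \ref{lusin} gives
$$
\sum_{Q\in\cS}D_Q=I_{0,1}(Z')-I_{0,1}(Z)\to0\quad\text{in probability}.
$$

Exchanging $\xi_Q$ and $\xi'_Q$ for one $Q\in\cS$ changes the sign of $D_Q$
and leaves the other terms unchanged. So, given $Z^0$, the law of
$(D_Q)_{Q\in\cS}$ is invariant under all changes of sign. For real $d_i$ and
independent fair signs $\epsilon_i$, the Paley--Zygmund inequality gives
$(\sum\epsilon_id_i)^2\geqslant\frac12\sum d_i^2$ with probability at least
$\frac1{12}$. Therefore, for each $x>0$,
$$
\PP(\Sigma\geqslant x)\leqslant
12\,\PP\Bigl(\bigl(\textstyle\sum_{Q\in\cS}D_Q\bigr)^2\geqslant x/2\Bigr)
\to0 .
$$

\smallskip
{\it Step 4: $\Sigma$ does not tend to $0$.}
Fix a value of $Z^0$ with at least $n/2$ active roots. For an active root
$P$, with $j=j(P)$, put
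$$
T_P=\min\bigl(8^{-j},n^{-1}\bigr)
\sum_{Q\in\cS,\ Q\subset P}\min(1,D_Q^2/\rho^4).
$$
These variables are independent and take values in $[0,1]$.
Since $\mu^j\leqslant n$ and $\mu\leqslant8$,
$$
\E T_P\geqslant c\,\min\bigl(\mu^{-j},(8/\mu)^jn^{-1}\bigr)\geqslant c/n .
$$
So $T=\sum_PT_P$ has mean $m\geqslant c/2$ and variance at most $m$.
By the Paley--Zygmund inequality, $T\geqslant c/4$ with probability at
least $c/(4c+8)$.

As $H\leqslant1/4$, we have $\rho^4\geqslant\lambda^4/n$, and so
$\Sigma\geqslant\lambda^4T$. Together with \eqref{active} this gives
$$
\liminf\PP(\Sigma\geqslant\lambda^4c/4)\geqslant c/(4c+8)>0,
$$
which contradicts Step 3. Theorem \ref{main} is proved.
\end{proof}

\begin{rem}\label{extra}
The proof uses the area at countably many pairs of times. By Fubini's
theorem the result therefore remains true if $A$ may also depend, in any
measurable way, on a random element independent of $Z$. In particular it
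holds for fractional Brownian motion in every dimension $d\geqslant2$.
\end{rem}

The first consequence concerns renormalized approximations.

\begin{cor}\label{scheme}
Let $H\leqslant1/4$ and $\varepsilon_n\to0$. Let $Z^n=(X^n,Y^n)$ be
piecewise $C^1$ processes with $Z^n_u\to Z_u$ in probability for each $u$,
and let $f^n$ be measurable processes with integrable paths. Suppose that
$Z^n_u$ and $f^n_u$ are functions of
$Z|_{[u-\varepsilon_n,u+\varepsilon_n]}$. If
$$
\int_s^tX^n_{s,u}\,dY^n_u+\int_s^tf^n_u\,du
$$
converges in probability for all $s<t$, then the limit is not
$\beta$-H\"older for any $\beta>4H/3$.
\end{cor}

\begin{proof}
Chen's relation and measurability with respect to
$Z|_{[s-\varepsilon,t+\varepsilon]}$ both pass to the limit. So the limit
is a local area.
\end{proof}

The second says that the extension theorem of \cite{LV} has no local
measurable form below the threshold.

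\begin{cor}\label{LVcor}
Let $\alpha<1/4$. One cannot lift every $\alpha$-H\"older path
$z:[0,1]\to\R^2$ to an $\alpha$-H\"older rough path in such a way that the
second level over $[s,t]$ is a function of $z|_{[s,t]}$, Borel for the
uniform norm.
\end{cor}

\begin{proof}
Choose $H$ with $\alpha<H<\min(1/4,3\alpha/2)$, apply the lift to $Z$, and
use Theorem \ref{main}.
\end{proof}

\subsection{Increment side --- results without regularity}\label{incr-side}
For functions of the increments the H\"older condition can be dropped, and
even tightness fails.

\begin{defn}\label{def-counter}
An {\sf approximation of $B$} is a sequence of Borel bilinear forms $B_n$ on
the continuous functions vanishing at $0$, such that $B_n(h,g)\to B(h,g)$
for all $h,g\in\cE$. A {\sf counterterm of range $\varepsilon$} is a finite
sum of Borel functions on $\Omega$, each depending only on the increments
in some interval of length at most $\varepsilon$.
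\end{defn}

Riemann sums, polygonal areas and mollified areas are approximations of $B$.

\begin{thm}\label{spread}
Let $H\leqslant1/4$. Let $(B_n)$ be an approximation of $B$, and let $C_n$
be counterterms of range $\varepsilon_n\to0$. Put $W_n=B_n(X,Y)+C_n(Z)$.
Then for every $r>0$
$$
\sup_{m\in\R}\PP(|W_n-m|\leqslant r)\longrightarrow0 .
$$
\end{thm}

\begin{proof}
For finite-dimensional subspaces $E_1,E_2\subset\cE$, let $\sigma(E_1,E_2)$
be the Hilbert--Schmidt norm of $B$ on $E_1\times E_2$ for the norm of
$\cH$. Call the pair {\sf separated} if, for some $m$, the derivatives of
the elements of $E_1$ are supported in $S_m^+$ and those of $E_2$ in
$S_m^-$.

\begin{lem}\label{HS}
There are separated pairs with $\sigma(E_1,E_2)$ arbitrarily large.
\end{lem}

\begin{proof}
Choose $\psi^1,\psi^2\in C^\infty_c(0,1)$ with $B(\psi^1,\psi^2)=1$, so that
$B(\psi^1_Q,\psi^2_Q)=|Q|^{2H}$. Let $E_i$ be spanned by the $\psi^i_Q$ for
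the dyadic intervals $Q$ of length at least $2^{-J}$. By Lemma
\ref{bessel} for $\{\psi^1,\psi^2\}$, the maps
$(c_Q)\mapsto\lambda\sum c_Q\psi^i_Q$ have norm at most $1$. Hence
$$
\sigma(E_1,E_2)^2\geqslant\lambda^4\sum_Q|Q|^{4H}
=\lambda^4\sum_{j=0}^J2^{j(1-4H)}\geqslant\lambda^4(J+1).
$$
Now apply $h\mapsto h_m^+$ to an orthonormal basis of $E_1$ and
$g\mapsto g_m^-$ to one of $E_2$. The images span a separated pair. By Lemma
\ref{separate}, their Gram matrices and the matrix of $B$ converge to the
original ones as $m\to\infty$. So the Hilbert--Schmidt norms converge too.
\end{proof}

Fix a separated pair and put $\sigma=\sigma(E_1,E_2)$. By (G1) we write
$X=X^\perp+U$ and $Y=Y^\perp+V$, where $U,V$ are standard Gaussian in
$E_1,E_2$ and the four summands are independent. Let $U',V'$ be independent
copies of $U,V$. Keeping $X^\perp,Y^\perp$ fixed, we view $W_n$ as a
function of $(U,V)$.

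For large $n$ no interval of length $\varepsilon_n$ meets both $S_m^+$ and
$S_m^-$. Then each summand of $C_n$ depends on at most one of $U$ and $V$.
Hence
$$
W_n(U,V)-W_n(U',V)-W_n(U,V')+W_n(U',V')=B_n(U-U',V-V').
$$
Let $p$ be the probability that $W_n$ lies in a given interval of length
$2r$. By two conditional applications of the Cauchy--Schwarz inequality,
as in \cite{CTV}, and by Jensen's inequality, all four values on the left
lie in that interval with probability at least $p^4$. The right side
converges a.s.\ to $M=B(U-U',V-V')$. Therefore
$$
\limsup_n\ \sup_{m\in\R}\PP(|W_n-m|\leqslant r)^4
\leqslant\PP(|M|\leqslant4r).
$$

Let $s_i$ be the singular values of $B$ on $E_1\times E_2$. Then $M$ has
the law of $2\sum s_i\gamma_i\gamma_i'$ with independent standard Gaussian
variables, and so
$$
\E e^{\sqrt{-1}\,\theta M}=\prod_i(1+4\theta^2s_i^2)^{-1/2}
\leqslant(1+4\theta^2\sigma^2)^{-1/2}.
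$$
Taking $\theta=\gamma/(4r)$ with $\gamma$ standard Gaussian, we get
$$
\PP(|M|\leqslant4r)\leqslant e^{1/2}\,\E e^{-M^2/(32r^2)}
\leqslant e^{1/2}\,\E\Bigl(1+\frac{\sigma^2\gamma^2}{4r^2}\Bigr)^{-1/2}.
$$
This tends to $0$ as $\sigma\to\infty$, and Lemma \ref{HS} completes the
proof.
\end{proof}

\begin{cor}\label{no-incr}
For $H\leqslant1/4$ there is no increment-local area, even on the dyadic
times.
\end{cor}

\begin{proof}
Put $t_k=k2^{-n}$. Relation \eqref{chen} gives
\begin{equation}\label{riemann}
A_{0,1}=\sum_kX_{t_k}Y_{t_k,t_{k+1}}+\sum_kA_{t_k,t_{k+1}} .
\end{equation}
The first sums form an approximation of $B$, and the second sum is a.s.\ a
counterterm of range $2^{1-n}$. By Theorem \ref{spread},
$\PP(|A_{0,1}|\leqslant r)=0$ for all $r$. This is absurd.
\end{proof}

\section{Above the threshold}\label{above}
For $1/4<H<1/2$ local areas exist. We show that the increment-local ones
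are automatically square-integrable, and that invariance under subdivision
selects one of them.

\subsection{Automatic integrability}\label{rigidity}
The difference of two areas is additive. This leads to the following
statement, which holds for all $H<1/2$.

\begin{lem}\label{affine}
Suppose that, for every $\varepsilon>0$, the random variable $F$ is a.s.\
equal to a counterterm of range $\varepsilon$. Then $F=c+\hat\ell(Z)$ for a
constant $c$ and a continuous linear form $\ell$ on $\cH^2$.
\end{lem}

\begin{proof}
Put $\Delta_hF=F(Z+h)-F(Z)$. Let $h,g\in\cE^2$. A counterterm of range less
than $\frac1{4m}$ is killed by $\Delta_{h_m^+}\Delta_{g_m^-}$. By (G2) the
same holds a.s.\ for $F$. By Lemma \ref{separate}, (G2) and the density of
$\cE$, we get $\Delta_g\Delta_hF=0$ a.s.\ for all $h,g\in\cH^2$.
By (G3), $\Delta_hF$ is a.s.\ a constant $\ell(h)$. The map $\ell$ is
additive, and it is continuous by (G2), so it is linear. Finally
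$F-\hat\ell$ is constant by (G3) and (G4).
\end{proof}

\begin{prop}\label{rigid}
Let $1/4<H<1/2$ and let $A$ be an increment-local area. Then each
$A_{s,t}-A^{\mathrm{CQ}}_{s,t}$ is the sum of a constant and an element of
the first Wiener chaos. In particular $A_{s,t}$ has moments of all orders.
\end{prop}

\begin{proof}
The difference is additive and increment-local. Subdivide $[s,t]$ and apply
Lemma \ref{affine}.
\end{proof}

\subsection{The invariant area}\label{invariant}
For an interval $Q$ put $Z^Q_u=|Q|^{-H}(Z_{s_Q+u|Q|}-Z_{s_Q})$. This process
has the law of $Z$.

\begin{defn}\label{def-frob}
Let $L^0$ be the space of Borel functions of $Z|_{[0,1]}$ modulo a.s.\
equality. The {\sf subdivision operator} $\phi:L^0\to L^0$ is
$$
(\phi f)(Z)=2^{-2H}\bigl(f(Z^{[0,1/2]})+f(Z^{[1/2,1]})\bigr)
+X_{0,1/2}\,Y_{1/2,1}.
$$
\end{defn}

The operator $\phi$ is continuous in probability. By induction
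\begin{equation}\label{iterate}
(\phi^nf)(Z)=\sum_kX_{t_k}Y_{t_k,t_{k+1}}+2^{-2nH}\sum_Qf(Z^Q),
\end{equation}
where $t_k=k2^{-n}$ and $Q$ runs over the $2^n$ intervals $[t_k,t_{k+1}]$.

\begin{thm}\label{fixed}
The operator $\phi$ has no fixed point if $H\leqslant1/4$.
If $1/4<H<1/2$ it has exactly one, namely $A^{\mathrm{CQ}}_{0,1}$.
\end{thm}

\begin{proof}
By \eqref{iterate} a fixed point has a decomposition like \eqref{riemann}
for every $n$. For $H\leqslant1/4$ this contradicts Theorem \ref{spread}.

Let $H>1/4$. By \eqref{iterate}, $\phi^n(\frac12X_1Y_1)$ is the area of the
$n$-th dyadic polygon. It converges in $L^2$ to $A^{\mathrm{CQ}}_{0,1}$
by \cite{CQ}, so this limit is fixed.

Let $F$ be the difference of two fixed points. Then
$F(Z)=2^{-2nH}\sum_QF(Z^Q)$ for all $n$, and $F=c+\hat\ell$ by Lemma
\ref{affine}. Taking expectations gives $c=2^{1-2H}c$, so $c=0$.
Translating by $h\in\cE^2$ gives $\ell(h)=2^{-2nH}\sum_Q\ell(h^Q)$.
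The number $\ell(g)$ depends only on $g|_{[0,1]}$, so
$|\ell(g)|\leqslant C\|g'\|_{L^\infty[0,1]}$ for $g\in\cE^2$ by
\eqref{norm}. Since $\|(h^Q)'\|_\infty\leqslant2^{-n(1-H)}\|h'\|_\infty$,
we get
$$
|\ell(h)|\leqslant C\,2^{-nH}\|h'\|_\infty\qquad\text{for all }n .
$$
Hence $\ell=0$ and $F=0$.
\end{proof}

\end{document}
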